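# The hyperkagome Green's function: unconditional modularity, the full resolvent, and a sum over quadratic forms of discriminant −24

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasr and Maillard showed that the on-site Green's function of the hyperkagome lattice is modular of level 30, assuming a differential equation guessed from its series expansion. We prove this unconditionally, by a calculation that can be checked by hand. We extend it from the on-site function to every entry of the resolvent. We also determine the Eichler integral that they left open, as an explicit sum over binary quadratic forms of discriminant −24.

## 1. Introduction

The Laves graph is the maximal abelian cover of $K_4$, and the hyperkagome lattice is its line graph. Let $A$ and $H$ be their adjacency operators. The hyperkagome Green's function $G(z)$ is the diagonal entry of $(z-H)^{-1}$.

Put $\lambda=z-1$, $s=\lambda^2$ and $\sigma=s-1$. A prime denotes $d/ds$. Write $x_j=2\cos k_j$, and let $\langle\cdot\rangle$ be the average over $(k_1,k_2,k_3)\in(\mathbb R/2\pi\mathbb Z)^3$. Define
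$$D=(s-3)^2-x_1^2-x_2^2-x_3^2-\lambda x_1x_2x_3,\qquad I(s)=\langle 1/D\rangle .$$
Let $R(s)=1+3s^{-1}+15s^{-2}+\cdots$ be the diagonal entry of $\lambda(\lambda-A)^{-1}$. It counts closed walks on the Laves graph.

Let $\Gamma=\Gamma_0(30)^+\subset\mathrm{PSL}_2(\mathbb R)$ be the group generated by $\Gamma_0(30)$ and its Atkin–Lehner involutions. For $\tau$ in the upper half-plane $\mathbb H$ and $q=e^{2\pi i\tau}$, put
$$u=q^{-1}\prod_{\gcd(n,30)=1}(1-q^n)^3,\qquad s(\tau)=u+7+u^{-1},\qquad \Pi(\tau)=\prod_{d\mid30}\eta(d\tau).$$
The group $\Gamma$ has genus zero and one cusp, and $s(\tau)$ induces an isomorphism $\Gamma\backslash\mathbb H\to\mathbb C$ ([CN], [NM, Thm 6.1]). Finally, put
$$h(s)=s(s-4)(s-5)(s-9),\qquad f=\frac{13-s}{s-1}\sqrt{h}\;\Pi=-q+14q^2-57q^3+92q^4-5q^5+\cdots.$$

### Previous results

Varma and Monien [VM] reduced the density of states to a threefold integral, which they could not evaluate.

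The best previous result is due to Nasr and Maillard [NM]. They work with $t=1/s$ and $\Phi=\frac23R$. They guess a third-order operator $M$ annihilating $d\Phi/dt$ and check it on 112 coefficients. They prove that $M$ is projectively equivalent to the symmetric square of the uniformizing equation of $\Gamma$, an equation tabulated by Lian and Yau. From the guess they deduce a formula equivalent to (2) below.

Three things remained to be done.

- The link between $M$ and the lattice was unproved, so the modularity of $G$ was conditional. The conclusion of [NM] calls this "the one open step".
- The formula for $G$ contains an Eichler integral whose "arithmetic nature—its Eisenstein and cuspidal components" is left open in [NM, §8].
- Only the diagonal entry of the resolvent was treated.

### New results

The identities below are stated for $\operatorname{Im}\tau$ large and $(z-1)^2=s(\tau)$. They extend by analytic continuation.

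**Theorem 1 (unconditional modularity).** We have
$$I=\sqrt{\Pi(\tau)/(s-1)}=q^2+\cdots \tag{1}$$
and
$$G(z)=\frac1{3(z+2)}+\frac{2+(8s^2-17s-15)\,I+J}{15(z-1)},\qquad J=2\pi i\int_{i\infty}^{\tau}f(\tau')\,d\tau'. \tag{2}$$

**Theorem 2 (the full resolvent).** Let $\mathcal M$ be the $\mathbb Q(\lambda)$-span of $1,R,I,I',I''$. Every matrix entry of $(z-H)^{-1}$ and of $(\lambda-A)^{-1}$ lies in $\mathcal M$. More generally, $\langle N/D^k\rangle\in\mathcal M$ for every integer $k$ and every Laurent polynomial $N$ in the $e^{ik_j}$ over $\mathbb Q(\lambda)$.

Let $\mathcal Q$ be the set of integer polynomials $Q(\tau)=a\tau^2+b\tau+c$ with $a>0$, $30\mid a$ and $b^2-4ac=-24$. Let $\tau_Q\in\mathbb H$ be the root of $Q$. Define $\varepsilon(Q)=\pm1$ by $\varepsilon(Q)\equiv b\pmod5$.

**Theorem 3 (the Eichler integral).** We have
$$f(\tau)=-\frac{12\sqrt6\,i}{\pi^2}\sum_{Q\in\mathcal Q}\frac{\varepsilon(Q)}{Q(\tau)^2}. \tag{3}$$
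For $\operatorname{Im}\tau>\sqrt6/30$, with principal logarithms,
$$J=\frac1\pi\sum_{Q\in\mathcal Q}\varepsilon(Q)\left(\sqrt6\,\frac{2a\tau+b}{Q(\tau)}-ia\log\frac{\tau-\tau_Q}{\tau-\overline{\tau_Q}}\right). \tag{4}$$
Both series converge absolutely.

Thus $f$ is exactly a Poincaré series attached to one CM point, with no Eisenstein series or cusp form added. This does not follow from a dimension count, because $\sqrt h\,\Pi$ is a nonzero cusp form of the same weight and character. In general such sums differ from an algebraic form by a cusp form whose coefficients are a priori transcendental [Be].

Section 7 gives several consequences. The five generators of $\mathcal M$ are independent, $M$ is the minimal annihilator, and $G$ is transcendental over the field of all quasimodular forms. All effective resistances in both lattices lie in a $\mathbb Q$-vector space of dimension at most four.

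## 2. Reduction to a torus average

This reduction is essentially that of [NM, §§2, 9].

Under Fourier transform, $A$ becomes the adjacency matrix $\hat A$ of a tetrahedron with phases on its edges. The four face fluxes $\alpha_0,\dots,\alpha_3$ are uniformly distributed subject to having sum zero. The three 4-cycles have fluxes $\alpha_0+\alpha_j$. Expanding the determinant by cycles gives
$$\det(\lambda-\hat A)=\lambda^4-6\lambda^2+3-2\lambda\sum_{j=0}^3\cos\alpha_j-2\sum_{j=1}^3\cos(\alpha_0+\alpha_j).$$
Substitute $\alpha_0=k_1+k_2+k_3$ and $\alpha_j=2k_j-\alpha_0$. This surjective homomorphism of tori preserves Haar measure and turns the determinant into $D$.

By Cramer's rule, each entry of $(\lambda-A)^{-1}$ has the form $\langle N/D\rangle$. Both graphs are vertex-transitive, so taking the trace gives
$$R=\tfrac14\langle\delta/D\rangle,\qquad \delta:=\lambda\,\partial_\lambda D=4s(s-3)-\lambda x_1x_2x_3 .$$

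Let $B$ be the vertex–edge incidence operator of the Laves graph. Then $BB^{T}=A+3$ and $B^{T}B=H+2$. Hence
$$(z-H)^{-1}=\frac{1+B^{T}(\lambda-A)^{-1}B}{z+2},\qquad G=\frac1{3(z+2)}+\frac{2R}{3\lambda}. \tag{5}$$
The second formula is the trace of the first over a cell with four vertices and six edges.

The shift $k_1\mapsto k_1+\pi$ shows that $I$ and $R$ are even in $\lambda$. Both lie in $\mathbb Z[[1/s]]$, and $I=s^{-2}+\cdots$.

## 3. The differential equations

**Proposition 4.** We have
$$10R'=\big((8s^2-17s-15)I\big)'+\frac{s-13}{\sigma}\,I \tag{6}$$
and $\mathcal LI=0$, where
$$\begin{aligned}\mathcal LI={}&\sigma h\,I'''+(9s^4-141s^3+687s^2-1113s+270)\,I''\\&+\frac{19s^4-252s^3+1032s^2-1468s+597}{\sigma}\,I'+(8s^2-70s+134)\,I .\end{aligned}$$

*Proof.* We integrate by parts, as in Griffiths–Dwork reduction, using only three symmetric vector fields. Put
$$w=(s-3)^2,\qquad p=\sum_j x_j^2,\qquad e=\sum_{i<j}x_i^2x_j^2,\qquad \rho=\lambda x_1x_2x_3 .$$
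Then $D=w-p-\rho$ and $\delta=4s(s-3)-\rho$.

For $V=\sum_j(4-x_j^2)a_j\,\partial_{x_j}$ with polynomial $a_j$, set
$$\operatorname{div}V=\sum_j\big((4-x_j^2)\partial_{x_j}a_j-x_ja_j\big).$$
Each $x_j$ has density proportional to $(4-x_j^2)^{-1/2}$. So for every smooth $\phi$ on $[-2,2]^3$,
$$\langle V\phi+\phi\operatorname{div}V\rangle=0. \tag{7}$$

Let $V_1,V_2,V_3$ correspond to $a_j=x_j$, $a_j=\rho/x_j$ and $a_j=x_j(p-x_j^2)$. They act as follows.

| | $Vp$ | $V\rho$ | $Ve$ | $\operatorname{div}V$ |
|---|---|---|---|---|
| $V_1$ | $4e+8p-2p^2$ | $(12-p)\rho$ | $(16-2p)e+6\rho^2/s$ | $12-2p$ |
| $V_2$ | $2(12-p)\rho$ | $4se-3\rho^2$ | $4(4p-e)\rho$ | $-3\rho$ |
| $V_3$ | $(16-2p)e+6\rho^2/s$ | $(8p-2e)\rho$ | not needed | $8p-4e$ |

Write $[N]_k=\langle N/D^k\rangle$ and $I_k=[1]_k$, so that $I_1=I$. Take $\phi=D^{-k}$ in (7) and substitute $p=w-\rho-D$. This shows that the following expressions vanish:
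$$\begin{aligned}
E_1(k)&=k[4e+8w-2w^2+(3w+4)\rho-\rho^2]_{k+1}\\&\qquad+[4k(w-2)+12-2w-(3k-2)\rho]_k-2(k-1)I_{k-1},\\
E_2(k)&=k[4se+(24-2w)\rho-\rho^2]_{k+1}+(2k-3)[\rho]_k,\\
E_3(k)&=k[2(8-w)e+(6/s-8)\rho^2+8w\rho]_{k+1}\\&\qquad+[(2k-4)e+8w-8(k+1)\rho]_k-8I_{k-1}.
\end{aligned}$$

In the combinations
$$E_4=sE_1-E_2,\qquad E_5=4s(s+1)E_1-(s^2-2s+5)E_2-2sE_3,$$
the variable $e$ cancels from the term of highest pole order. After substituting $\rho=4s(s-3)-\delta$, these terms are $-k\sigma[\omega_1]_{k+1}$ and $-k\sigma[\omega_2]_{k+1}$ respectively, where
$$\omega_1=\delta^2-(5s^2-11s-6)\delta+6s(s-3)\sigma^2,\qquad \omega_2=(3s-7)\delta^2-10(s-3)\sigma^2\delta .$$

The vanishing of $E_4(1)$, $E_4(2)$, $E_5(2)$ and $E_5(3)+\frac12E_2(2)$ now reads
$$\begin{aligned}
\sigma[\omega_1]_2&=[\sigma\delta-2s(s^2-2s-5)]_1,\\
2\sigma[\omega_1]_3&=[(4s+1)\delta-2s(5s^2-4s-31)]_2-2sI,\\
2\sigma[\omega_2]_3&=[(17s^2-34s+5)\delta-4s\sigma^2(11s-29)]_2-8s\sigma I,\\
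3\sigma[\omega_2]_4&=[-\delta^2+(41s^2-78s+9)\delta-12s\sigma^2(9s-23)]_3-[\tfrac12\delta+14s^2+6s]_2 .
\end{aligned}$$

Since $\lambda\partial_\lambda=2s\,\partial_s$ and $\lambda\partial_\lambda\delta=\delta+12s\sigma$, differentiation under the integral gives
$$k[\delta^{j+1}]_{k+1}=j[\delta^j]_k+12js\sigma[\delta^{j-1}]_k-2s[\delta^j]_k' . \tag{8}$$
In particular,
$$k[\delta]_{k+1}=-2sI_k',\qquad k(k+1)[\delta^2]_{k+2}=4s^2I_k''+2sI_k'+12ks\sigma I_{k+1},$$
and $[\delta^2]_2-[\delta]_1=12s\sigma I-8sR'$. The four identities therefore become, in order,
$$4R'=(5s^2-11s-6)I'+3(s-3)\sigma^2I_2+(7s^2-14s+1)I/\sigma, \tag{9}$$
$$6(s-3)\sigma^3I_3+\sigma(5s^2-11s-6)I_2'+(11s^2-16s-25)I_2+2s\sigma I''+5sI'+I=0, \tag{10}$$
$$\Big(5(s-3)\sigma^3I_2+s\sigma(3s-7)I'+(s^2-2s-1)I\Big)'=0, \tag{11}$$
$$10(s-3)\sigma^3I_3'+36\sigma^2(2s-5)I_3+s\sigma(3s-7)I_2''+(22s^2-44s+8)I_2'+10sI_2+sI''=0. \tag{12}$$

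Since $I_k=s^{-2k}+\cdots$, the bracket in (11) tends to $5-6+1=0$ at infinity. Thus
$$5(s-3)\sigma^3I_2=-s\sigma(3s-7)I'-(s^2-2s-1)I. \tag{13}$$
Substituting (13) into (9) gives (6). Substituting it into (10) gives
$$\begin{aligned}30(s-3)\sigma^3I_3={}&\Big(5\sigma^2+12\sigma-11-\frac{24}\sigma+\frac{18}{s-3}\Big)I''\\&+\Big(10-2\sigma-\frac{18}\sigma-\frac{24}{\sigma^2}-\frac{24}{s-3}-\frac{18}{(s-3)^2}\Big)I'\\&+\Big(-4+\frac9{2\sigma}+\frac6{\sigma^2}+\frac6{\sigma^3}-\frac9{2(s-3)}-\frac3{(s-3)^2}\Big)I .\end{aligned}$$
With these expressions for $I_2$ and $I_3$, the left side of (12) equals $-2\,\mathcal LI/\big(15\sigma^2(s-3)\big)$. ∎

## 4. Proof of Theorem 1

Put $F=\sigma h$ and $\Lambda=\frac14(9s^3-101s^2+304s-184)$. For any function $\phi$, with $y=\sqrt\sigma\,\phi$, direct expansion gives
$$\sqrt\sigma\,\mathcal L\phi=Fy'''+\tfrac32F'y''+(\tfrac12F''+\Lambda)y'+\tfrac12\Lambda'y. \tag{14}$$
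We show that $y=\sqrt\Pi$ makes the right side vanish.

The group $\Gamma_0(30)$ has no elliptic elements, and $\Gamma/\Gamma_0(30)\cong(\mathbb Z/2)^3$. So all elliptic elements of $\Gamma$ have order two. They generate $\Gamma$, because $\Gamma\backslash\mathbb H\cong\mathbb C$ is simply connected.

Atkin–Lehner involutions permute the forms $\eta(d\tau)^{24}$ up to scalars. So $\Pi$ has weight 4 on $\Gamma$ with some character. At the fixed point of an elliptic element, the weight 4 automorphy factor is $1$ and $\Pi\ne0$. The character is therefore trivial.

Let $\theta=q\,d/dq$ and $L=\theta\Pi/\Pi$. Differentiating the transformation law of $\Pi$ shows that $L^2-4\theta L$ has weight 4. Hence $(\theta s)^2/\Pi$ and $(L^2-4\theta L)/\Pi$ are modular functions for $\Gamma$ that are holomorphic on $\mathbb H$. They are thus polynomials in $s$, determined by their expansions through $q^0$.

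From
$$s=q^{-1}+4+4q+2q^2+6q^3+10q^4+\cdots,\qquad \Pi=q^3(1-q-2q^2+q^4+3q^5+\cdots)$$
we get
$$\begin{aligned}(\theta s)^2/\Pi&=q^{-5}(1+q-5q^2-11q^3-42q^4-116q^5+\cdots)=F(s),\\ (L^2-4\theta L)/\Pi&=q^{-3}(9+7q+36q^2+102q^3+\cdots)=4\Lambda(s).\end{aligned}\tag{15}$$

For $y=\sqrt\Pi$, the first identity says $\sqrt F\,d/ds=-y^{-1}\theta$. In particular $\sqrt F\,y'=-L/2$. The second identity then becomes
$$F(2yy''-y'^2)+F'yy'+\Lambda y^2=0. \tag{16}$$
The derivative of the left side of (16) is $2y$ times the right side of (14). So $\sqrt{\Pi/\sigma}=s^{-2}+\cdots$ is annihilated by $\mathcal L$.

Now $\mathcal L(s^{-m})=-(m-2)^3s^{2-m}+\cdots$. Hence $\mathcal L$ has only one solution of the form $s^{-2}+\cdots$ in $\mathbb C[[1/s]]$, and (1) follows from Proposition 4.

We now have $I\,\theta s=-\sqrt h\,\Pi$, so
$$\frac{s-13}{\sigma}\,I\,ds=2\pi i f\,d\tau .$$
Integrating (6), with $R(\infty)=1$, gives $10R=2+(8s^2-17s-15)I+J$. Together with (5), this is (2). ∎

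**Two facts for later use.** By (15), the elliptic points are exactly the points where $s\in\{0,1,4,5,9\}$, and $s$ ramifies to order two there. So $\lambda=\sqrt s$ and $\sqrt h$ are holomorphic on $\mathbb H$. Let $\chi$ be the quadratic character by which $\Gamma$ acts on $\sqrt h$. It equals $+1$ on the elliptic elements over $s=1$, and $-1$ on the other elliptic elements. The functions $I$ and $f$ are meromorphic modular forms with character $\chi$, of weights 2 and 4.

It follows that the analytic continuations of $I$, as a function of $s$, are $\chi(\gamma)(c\tau+d)^2I$, where $(c,d)$ is the bottom row of $\gamma\in\Gamma$. The solution space of $\mathcal L$ is therefore
$$\mathcal S=\{P(\tau)I:\ P\in\mathbb C[\tau],\ \deg P\le2\}.$$
It is irreducible under every finite-index subgroup of $\Gamma$, since such a subgroup is Zariski dense in $\mathrm{PSL}_2$.

## 5. Proof of Theorem 2

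By Section 2, it suffices to treat $\langle N/D^k\rangle$. By Proposition 4, $\mathcal M$ is closed under differentiation.

Average $N$ over the maps $k_j\mapsto-k_j$, and then over permutations and even sign changes of the $x_j$. These preserve $D$ and the measure. The result is a polynomial in $p,e,\rho$. Since $p=w-\rho-D$, it suffices to treat the monomials $e^i\rho^jD^{-k}$ with $i,j\ge0$ and $k\in\mathbb Z$.

Give such a monomial the *degree* $2i+j-k$. If $k\le0$, its average lies in $\mathbb Q(\lambda)$.

**Step 1: removing $e$.** Let $V=V_2-sV_1$. By the table, $VD$, $\operatorname{div}V$ and $V\rho-4se$ do not involve $e$, and $Ve$ is at most linear in $e$. Also $V+\operatorname{div}V$ raises degrees by at most one.

Apply (7) to $e^i\rho^{j+1}D^{-k}$. This expresses $4s(j+1)\langle e^{i+1}\rho^jD^{-k}\rangle$ through monomials with a smaller power of $e$ and no larger degree. So the averages of monomials of degree at most $d$ lie in the span of $1$ and the $[\delta^j]_k$ with $k\ge1$ and $j-k\le d$.

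**Step 2: degree at most zero.** We show by induction on $k$ that $[\delta^j]_k\in\mathcal M$ for $0\le j\le k$. For $k=1$ these are $I$ and $4R$.

To pass to $k+1$, use (8) for $1\le j\le k+1$. For $j=0$, use $E_4(k)=0$. In that identity $I_{k+1}$ has the nonzero coefficient $-6ks(s-3)\sigma^3$, and all other terms are already in $\mathcal M$.

**Step 3: degree $d\ge1$.** Assume the result in degrees below $d$. Up to terms of lower degree,
$$p=-\rho-D,\qquad V_3\rho=-2e\rho,\qquad V_3D=-2eD,\qquad \operatorname{div}V_3=-4e.$$
So if $\phi=\rho^jD^{-k}$ has degree $d-2$, then (7) gives $-2d\,\langle e\phi\rangle\in\mathcal M$.

Next take $V=V_1-V_2$. Up to scalar multiples of $e$ and terms of lower degree,
$$V\rho=4\rho^2+\rho D,\qquad VD=(5\rho+2D)D,\qquad \operatorname{div}V=5\rho+2D.$$
Apply (7) to $\rho^d/D$. The terms containing $e$ have just been treated, so
$$\langle4d\rho^{d+1}/D+d\rho^d\rangle\in\mathcal M.$$
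Hence $[\delta^{d+1}]_1\in\mathcal M$. By (8), $[\delta^{d+k}]_k\in\mathcal M$ for all $k\geq1$. Step 1 completes the induction. ∎

## 6. Proof of Theorem 3

We first show that the two sides of (3) agree up to sign and a cusp form. We then show that the cusp form vanishes, because both sides have real periods. Reality of periods is a familiar property in the theory of higher Green's functions; see [Me], [BF] and [BDM, §6]. Here it comes from Theorem 2 and the topology of the lattice integral.

### 6.1 The poles

Elements of $\Gamma$ have the form
$$\gamma=\frac1{\sqrt m}\begin{pmatrix}m\alpha&\beta\\30\mu&m\nu\end{pmatrix},\qquad m\mid30,\qquad m\alpha\nu-\frac{30}m\beta\mu=1,$$
with $\alpha,\beta,\mu,\nu\in\mathbb Z$. They act on polynomials of degree at most two by $(P|\gamma)(\tau)=P(\gamma\tau)\big/\frac{d(\gamma\tau)}{d\tau}$.

This action preserves $\mathcal Q$. The middle coefficient of $Q|\gamma$ is
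$$2a\alpha\beta+b\Big(m\alpha\nu+\frac{30}m\beta\mu\Big)+60c\mu\nu .$$
Thus $\varepsilon(Q|\gamma)=\chi_5(\gamma)\varepsilon(Q)$, where $\chi_5(\gamma)=-1$ if $5\mid m$ and $\chi_5(\gamma)=1$ otherwise.

**Lemma 5.** The group $\Gamma$ is transitive on $\mathcal Q$. The points $\tau_Q$ are exactly the points where $s=1$. Moreover $\chi_5=\chi$.

*Proof.* Let $Q_0=30\tau^2+24\tau+5$, with root $\tau_0=(-12+i\sqrt6)/30$. This root is fixed by the element with $(m,\alpha,\beta,\mu,\nu)=(6,-2,-5,1,2)$. So the $\Gamma$-orbit of $Q_0$ consists of $8/2=4$ orbits of $\Gamma_0(30)$.

Every $Q\in\mathcal Q$ has $b\equiv\pm24\pmod{60}$. For each sign, the $\Gamma_0(30)$-orbits are in bijection with the classes of positive definite forms of discriminant $-24$ [GKZ, §I.1]. There are two such classes, so there are four orbits in all. This proves transitivity.

Since $\tau_0$ is elliptic, $s(\tau_0)$ is $0$, $1$, $4$, $5$ or $9$. The corresponding values of $\max(|u|,|u|^{-1})$ are $6.85\ldots$, $5.82\ldots$, $2.61\ldots$, $1$ and $1$. At $\tau_0$ we have $q=e^{-\pi\sqrt6/15}e^{-4\pi i/5}$, which gives
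$$5.9<|1-q|^3/|q|<5.95,\qquad \sum_{n>1,\ \gcd(n,30)=1}|q|^n<0.033.$$
Hence $5.3<|u(\tau_0)|<6.6$, and so $s(\tau_0)=1$.

An elliptic element has $\nu=-\alpha$, so $m\alpha^2\equiv-1\pmod{30/m}$. This is impossible for $m=1,2,3$. For $m=6$ the fixed point is a root of $\pm(30\mu\tau^2-12\alpha\tau-\beta)\in\mathcal Q$. So among elliptic elements, $\chi_5=1$ exactly on those over $s=1$. Thus $\chi_5$ and $\chi$ agree on a generating set. ∎

Put $\Psi=\sum_Q\varepsilon(Q)Q^{-2}$. In terms of hyperbolic distance,
$$|Q(\tau)|=\sqrt{24}\,\operatorname{Im}\tau\,\sinh\operatorname{dist}(\tau,\tau_Q).$$
A disc of radius $r$ contains $O(e^r)$ points of an orbit. So $\sum|Q|^{-2}$ converges locally uniformly away from the $\tau_Q$. By Lemma 5, $\Psi$ has weight 4 and character $\chi$. It vanishes at the cusp, by dominated convergence.

By (15), $s-1\sim-\pi^2h(1)\Pi(\tau_0)(\tau-\tau_0)^2$ near $\tau_0$, and $h(1)=-96$. Therefore
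$$f\sim\frac{\pm12}{\pi^2\sqrt{-96}}\,(\tau-\tau_0)^{-2},\qquad Q_0^{-2}\sim-\frac1{24}(\tau-\tau_0)^{-2}.$$
So for one choice of $\kappa=\pm12\sqrt6\,i/\pi^2$, the form
$$g=f-\kappa\Psi$$
has at most a simple pole at $\tau_0$. A weight 4 form invariant under the order-two stabilizer of $\tau_0$ has even order there. Hence $g$ is a holomorphic cusp form.

In particular,
$$(2\pi i)^2\operatorname{Res}_{\tau_0}f=2\pi i\kappa\,\varepsilon(Q_0)\int_{\mathbb R}\frac{dx}{Q_0(x)^2}\in\mathbb R\setminus\{0\}. \tag{17}$$

### 6.2 Real periods

Let $\Gamma_*\subset\Gamma$ be the finite-index subgroup fixing both $\lambda(\tau)$ and $\sqrt h$. Let $\mathcal P$ be the space of real polynomials of degree at most two.

Say that a meromorphic weight 4 form $\psi$ on $\Gamma_*$ *has real periods* if there are real functions $\phi_P$, defined off a $\Gamma_*$-stable closed discrete subset of $\mathbb H$ and linear in $P\in\mathcal P$, such that
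$$d\phi_P=\operatorname{Im}(2\pi i\,P\psi\,d\tau),\qquad \phi_P(\gamma\tau)=\phi_{P|\gamma}(\tau)\quad(\gamma\in\Gamma_*).$$

**Lemma 6.** The form $\kappa\Psi$ has real periods.

*Proof.* The differential $PQ^{-2}d\tau$ is regular and real along $\mathbb P^1(\mathbb R)$. Its period around $\tau_Q$ equals its integral along $\mathbb P^1(\mathbb R)$, which is real. So
$$\phi^Q_P(\tau)=\operatorname{Im}\int_x^\tau PQ^{-2}\,d\tau'$$
is independent of the path and of the base point $x\in\mathbb P^1(\mathbb R)$. It satisfies $\phi_P^Q(\gamma\tau)=\phi^{Q|\gamma}_{P|\gamma}(\tau)$ for every $\gamma\in\mathrm{PSL}_2(\mathbb R)$.

Let $\tau$ lie in a compact set. Move $\tau$ to $i$ and $\tau_Q$ to $iY$ with $Y>1$. The element of $\mathrm{PSL}_2(\mathbb R)$ that does this stays in a compact set. The form becomes a multiple of $\tau^2+Y^2$, whose modulus on the segment from $0$ to $i$ is smallest at $i$. Integrating along this segment gives $\phi^Q_P(\tau)=O(|Q(\tau)|^{-2})$.

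The series of harmonic functions $\phi_P=2\pi i\kappa\sum_Q\varepsilon(Q)\phi_P^Q$ therefore converges locally uniformly away from the $\tau_Q$. Since $2\pi i\kappa$ is real, it has the required properties. ∎

**Lemma 7.** The form $f$ has real periods.

*Proof.* Put $\xi_j=e^{ik_j}$ and $X_\lambda=\{\xi\in(\mathbb C^\times)^3:D\ne0\}$. We use two standard results.

- Over the complement $U$ of a finite subset of $\mathbb C$, the $X_\lambda$ form a topologically locally trivial fibration [Ve, Cor. 5.1].
- The complex cohomology of a smooth affine variety is represented by regular algebraic forms [Gr].

Shrink $U$ so that $F(\lambda^2)\neq0$ on it, and fix a large real $\lambda_0\in U$. For $c\in H_3(X_{\lambda_0},\mathbb C)$, define germs at $\lambda_0$ by
$$\langle N/D^k\rangle_c=\frac1{(2\pi i)^3}\int_c\frac N{D^k}\,\frac{d\xi_1\,d\xi_2\,d\xi_3}{\xi_1\xi_2\xi_3}.$$
Define $I_c$ and $R_c$ accordingly. Analytic continuation along loops in $U$ acts on $c$ by monodromy.

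Let $\mathcal V$ be the real span of the monodromy orbit of the unit torus. By continuation and linearity, every $\mathbb C(\lambda)$-linear relation among torus averages also holds for $\langle\cdot\rangle_c$ with $c\in\mathcal V_{\mathbb C}$. This includes the relations of Proposition 4 and Theorem 2.

The functional $c\mapsto\langle1\rangle_c$ is monodromy-invariant and real on $\mathcal V$. Let $\mathcal W\subset\mathcal V$ be its kernel.

*The map $c\mapsto(I_c,R_c)$ is injective on $\mathcal W_{\mathbb C}$.* Indeed, if both germs vanish, then Theorem 2 shows that every algebraic 3-form on $X_{\lambda_0}$ has zero period over $c$. Hence $c=0$.

The map $c\mapsto I_c$ from $\mathcal V_{\mathbb C}$ to $\mathcal S$ is equivariant and nonzero. The space $\mathcal S$ is irreducible of dimension three. So this map is onto, and so is its restriction to the invariant hyperplane $\mathcal W_{\mathbb C}$. Let $\mathcal K$ be the kernel of that restriction.

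For $c\in\mathcal K$, equation (6) shows that $R_c$ is constant. By injectivity, $\dim\mathcal K\le1$ and monodromy fixes $\mathcal K$ pointwise. Since $\mathcal S$ has no nonzero invariant vector, $\mathcal K$ is exactly the space of invariants in $\mathcal W_{\mathbb C}$. It is therefore the complexification of $\mathcal K\cap\mathcal W$.

Consequently the image of $\mathcal W$ is an invariant real form of $\mathcal S$. The space $\mathcal PI$ is another. By Schur's lemma, the image equals $\zeta\,\mathcal PI$ for some $\zeta\in\mathbb C^\times$.

Given $P\in\mathcal P$, choose $c\in\mathcal W$ with $I_c=\zeta PI$, and put
$$J_c=10R_c-(8s^2-17s-15)I_c .$$
Pull this back to $\mathbb H^\circ=\{\tau:\lambda(\tau)\in U\}$. By (6), $dJ_c=2\pi i\,\zeta Pf\,d\tau$.

A different choice of $c$, or continuation around a loop in $\mathbb H^\circ$, leaves $I_c$ unchanged. So it changes $J_c$ by a constant in
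$$\ell=\{10R_{c'}:c'\in\mathcal K\cap\mathcal W\}.$$
This is a real subspace of $\mathbb C$ of dimension at most one. Take $P=1$ and a loop around $\tau_0$. Then (17) shows that $\ell=\zeta\mathbb R$.

It follows that $\phi_P=\operatorname{Im}(J_c/\zeta)$ is single-valued on $\mathbb H^\circ$ and independent of the choice of $c$. It is linear in $P$ and has the required differential.

Finally, for $\gamma\in\Gamma_*$, a path from the base point to its image under $\gamma$ projects to a loop in $U$. This loop carries $c$ to some $c'\in\mathcal W$ with $I_{c'}=\zeta(P|\gamma)I$ and $J_{c'}(\tau)=J_c(\gamma\tau)$. Hence $\phi_P(\gamma\tau)=\phi_{P|\gamma}(\tau)$. ∎

By Lemmas 6 and 7, the cusp form $g$ has real periods. For its functions $\phi_P$ and a base point $\tau_*$,
$$2\pi\operatorname{Re}\int_{\tau_*}^{\gamma\tau_*}Pg\,d\tau=\phi_{P|\gamma}(\tau_*)-\phi_P(\tau_*).$$
So the real part of the period cocycle of $g$ is a coboundary. The Eichler–Shimura theorem [Sh, Thm 8.4] says that the map sending a cusp form to the class of this real cocycle is injective. Therefore $g=0$, that is, $f=\kappa\Psi$.

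### 6.3 The sign, and integration

Differentiating the partial fraction expansion of the cotangent gives, for $\operatorname{Im}\tau>v>0$,
$$\sum_{n\in\mathbb Z}\frac1{((\tau+n)^2+v^2)^2}=\frac\pi{v^3}\sum_{m\ge1}\varphi(2\pi mv)q^m,\qquad \varphi(x)=x\cosh x-\sinh x .$$
Pairing $b$ with $-b$, we find that the coefficient of $q$ in $\Psi$ is $-\pi iS/(3\sqrt6)$, where
$$S=\sum_{a=30k}a\,\varphi\Big(\frac{2\pi\sqrt6}a\Big)\sum_b\sin\frac{\pi b}a .$$
The inner sum runs over $b\bmod 2a$ with $b\equiv24\pmod{60}$ and $b^2\equiv-24\pmod{4a}$.

The term $k=1$ exceeds $0.8$. The inner sum is empty unless $\gcd(k,6)=1$, and it has at most $d(k)$ terms, where $d(k)$ is the number of divisors of $k$. For $k\ge5$ we have $a\varphi(2\pi\sqrt6/a)<1.36/k^2$. So the other terms contribute, in absolute value, at most
$$1.36\big((\pi^2/9)^2-1\big)<0.28.$$
Thus $S>0$. Since $f=-q+\cdots$, we get $\kappa=-12\sqrt6\,i/\pi^2$. This proves (3).

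Now fix $\tau$ with $\operatorname{Im}\tau>\sqrt6/30$. The integral of $|Q|^{-2}$ along the vertical ray above $\tau$ is $O\big(a^{-2}(1+|b|/a)^{-3}\big)$. This is summable over $\mathcal Q$, by the same divisor bound. We may therefore integrate (3) term by term, using
$$\int_{i\infty}^\tau\frac{d\tau'}{Q^2}=\frac{2a\tau+b}{24\,Q(\tau)}+\frac{a}{24\sqrt6\,i}\log\frac{\tau-\tau_Q}{\tau-\overline{\tau_Q}} .$$
This gives (4). ∎

## 7. Consequences

**Corollary 8.**

(a) The functions $R$ and $G$ are transcendental over the field of all meromorphic functions on $\mathbb H$. This field contains the quasimodular forms of every weight and level.

(b) The functions $1,R,I,I',I''$ are linearly independent over $\mathbb C(\lambda)$.

(c) The minimal homogeneous linear differential equations of $R'$ and $R$ over $\mathbb C(s)$ have orders exactly 3 and 4.

(d) The $n$-th Fourier coefficient of $f$ is an integer divisible by $n$.

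*Proof.* (a) By (17), $J$ has infinitely many branches around $\tau_0$.

(b) By (a), a relation cannot involve $R$. Suppose that a nonzero operator of order at most two sends $I$ into $\mathbb C(\lambda)$. It then kills all differences of continuations of $I$ over the $\lambda$-line. By irreducibility, these differences span the three-dimensional space $\mathcal S$. This is impossible.

(c) By (6), $R'$ is the image of $I$ under a first-order operator. That operator is injective on $\mathcal S$, by irreducibility. So the continuations of $R'$ span three dimensions. The span of the continuations of $R$ also contains the constants, by (17), so it has dimension four. Proposition 4 gives the matching upper bounds on the orders.

(d) We have $J=10R-2-(8s^2-17s-15)I\in\mathbb Z[[1/s]]=\mathbb Z[[q]]$, and $f=\theta J$. ∎

Part (a) strengthens [NM, Thm 8.1], which conditionally excludes $\Phi$ from one module of rank four. Part (d) says that $f$ is a magnetic modular form in the sense of [BDM].

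We can also confirm the guessed operator itself. In the notation of [NM], $W/v=\sigma I$, and (6) says that $d\Phi/dt=2(\rho_0W+\rho_1\,dW/dt)/v$. The operator identity in step [IV] of their Theorem 7.1 does not depend on the guess, and it shows that $M$ annihilates this expression. By (c), $M$ is the minimal annihilator of $d\Phi/dt$.

The last result is an analogue of the theorem of Glasser and Boersma [GB] for the simple cubic lattice. Here $\Gamma(\cdot)$ is the gamma function and $\big(\frac{-120}{m}\big)$ is the Kronecker symbol.

**Corollary 9.** At the band edge,
$$\Omega:=I(9)=\frac1{32\sqrt{15}\,\pi}\prod_{m=1}^{119}\Gamma\Big(\frac m{120}\Big)^{\frac14\left(\frac{-120}m\right)} .$$
In the hyperkagome and Laves networks of unit resistors, the effective resistance between any two sites lies in
$$\mathbb Q+\mathbb Q\,R(9)+\mathbb Q\,\Omega+\mathbb Q\,\frac1{\pi^2\Omega}.$$

*Proof.* On the imaginary axis, $u$ is positive and monotone, and $u(-1/(30\tau))=1/u(\tau)$. So $s$ decreases from $\infty$ to $9$ as $\tau$ descends to $\tau_1=i/\sqrt{30}$. By (1), $\Omega^2=\Pi(\tau_1)/8$.

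The transformation law of $\eta$ gives
$$\Pi(\tau_1)=30\prod_{a\in\{1,2,3,5\}}a^{-1/2}\,\eta(i\sqrt{30}/a)^2 .$$
The product runs over the four classes of discriminant $-120$. By the Chowla–Selberg formula [SC], it equals $(240\pi)^{-2}\prod_m\Gamma(m/120)^{\frac12(\frac{-120}m)}$. This gives $\Omega$.

An effective resistance is twice the difference of a diagonal and an off-diagonal resolvent entry, in the limit $s\downarrow9$. Both $I$ and $R$ have expansions in powers of $(s-9)^{1/2}$, and the limit is the constant term of the resulting expansion. By Theorem 2 and (6), it is a rational combination of $1$, $R(9)$ and the coefficients $c_n$ of the integer powers $(s-9)^n$ in $I$.

The exponents of $\mathcal L$ at $s=9$ are $0,\frac12,1$. So every $c_n$ is a rational combination of $c_0=\Omega$ and $c_1$.

Write $\sqrt\Pi=y_0+y_1(s-9)^{1/2}+y_2(s-9)+\cdots$. Since $F'(9)=1440$, equation (16) gives
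$$y_0y_2=\tfrac14y_1^2-\Lambda(9)\,y_0^2/1440 .$$
Differentiating $\Pi(-1/(30\tau))=900\tau^4\Pi(\tau)$ at $\tau_1$ gives $L(\tau_1)=\sqrt{30}/\pi$. Then $\sqrt F\,y'=-L/2$ gives $y_1^2=1/(48\pi^2)$.

Finally, $y_0=\sqrt8\,c_0$ and $y_2=\sqrt8\,(c_1+c_0/16)$. Hence $c_1\in\mathbb Q\,\Omega+\mathbb Q/(\pi^2\Omega)$. ∎

The constant $R(9)$ is given by (2), (4) and (5) at $\tau=i/\sqrt{30}$. We do not claim that it reduces to gamma values.
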